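\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,booktabs,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Appls}{\mathcal{A}}
\newcommand{\Insts}{\mathcal{I}}
\newcommand{\DA}{\mathsf{DA}}
\newcommand{\TTC}{\mathsf{TTC}}
\newcommand{\dt}{\mathsf{dt}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\imb}{\mathsf{imb}}
\newcommand{\gin}{\mathsf{in}}
\newcommand{\gout}{\mathsf{out}}
\newcommand{\bits}{\{0,1\}}
\newcommand{\br}[1]{\;\big|_{#1}\;}

\title{Computing Deferred Acceptance Is Harder than Verifying It}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
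\maketitle

\begin{abstract}
We study the communication needed to match applicants $\Appls$ to institutions $\Insts$ when priorities are public and only preferences are private. Gonczarowski and Thomas showed that the outcomes of Top Trading Cycles ($\TTC$) and Deferred Acceptance ($\DA$) both take $\widetilde\Theta(|\Appls|)$ bits to verify, and that $\TTC$ can be computed within the same bound. They left open the deterministic cost of computing $\DA$.

We improve their linear lower bound by a polynomial factor for deterministic protocols. Every such protocol that finds a stable matching uses $\Omega(n^{1.13})$ bits in one-to-one markets of size $n$, and $\Omega(|\Appls|\cdot|\Insts|^{0.26})$ bits in many-to-one markets with $|\Appls|\ge|\Insts|^2$. The bounds hold even for deciding whether one given applicant is matched. Thus, with public priorities, computing $\DA$ is polynomially harder than verifying it, and polynomially harder than computing $\TTC$.
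\end{abstract}

\section{Introduction}

A school district usually knows every student's priority at every school before the match begins. What it has to collect are the students' preferences. Asking for full rankings is burdensome, so it is natural to try an interactive process instead: announce tentative admission cutoffs, ask each student what she would choose, adjust the cutoffs, and repeat. One might hope that a well-designed process of this kind, say some form of binary search, needs only a few answers from each student.

Gonczarowski and Thomas \cite{GT24} give a model in which this hope can be examined. Priorities are common knowledge, each applicant knows her own preferences, and one counts the bits written on a public blackboard. One of their main theorems is that $\widetilde\Theta(|\Appls|)$ bits are necessary and sufficient to \emph{verify} the outcome of $\TTC$, and also that of $\DA$ \cite{GS62}. For $\TTC$, the certificate is the transcript of a deterministic protocol. For $\DA$, it is supplied by someone who already knows the answer. They close with the following question \cite[Section 6]{GT24}.

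\paragraph{Computation Question (How can the outcome matching be found?)}
The known bounds on the deterministic communication complexity of $\DA$ in this model are $\Omega(|\Appls|)$, inherited from verification, and the trivial $\widetilde O(|\Appls|\cdot|\Insts|)$. We prove what is, to our knowledge, the first lower bound that exceeds the cost of verification by a polynomial factor.

\begin{theorem}[Informal; see Theorem~\ref{thm:main}]
Even with public priorities, every deterministic protocol for every stable mechanism needs $\Omega(n^{1.13})$ bits in one-to-one markets with $n$ agents per side. In many-to-one markets with $|\Appls|\ge|\Insts|^2$, it needs $\Omega(|\Insts|^{0.26})$ bits \textbf{per applicant}.
\end{theorem}

\begin{table}[h]
\centering
\caption{Communication with public priorities.}
\label{tab:results}
\smallskip
\begin{tabular}{lcc}
\toprule
 & One-to-one & Many-to-one\\
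\midrule
Verifying $\TTC$ or $\DA$ \cite{GT24} & $\widetilde\Theta(n)$ & $\widetilde\Theta(|\Appls|)$\\
Computing $\TTC$ \cite{GT24} & $\widetilde\Theta(n)$ & $\widetilde\Theta(|\Appls|)$\\
Computing $\DA$: previous lower bound \cite{GT24} & $\Omega(n)$ & $\Omega(|\Appls|)$\\
Computing $\DA$: \textbf{Theorem~\ref{thm:main}} & $\Omega(n^{1.13})$ & $\Omega(|\Appls|\cdot|\Insts|^{0.26})$\\
Computing $\DA$: trivial upper bound & $\widetilde O(n^2)$ & $\widetilde O(|\Appls|\cdot|\Insts|)$\\
\bottomrule
\end{tabular}

\smallskip
{\footnotesize\textbf{Notes:} The last column assumes $|\Insts|^2\le|\Appls|\le\mathrm{poly}(|\Insts|)$.}
\end{table}

\paragraph{Proof idea.}
Since $\DA$ has short certificates, no argument that also applies to nondeterministic protocols can prove such a bound. We start instead from a Boolean function $F_r$ whose value is always certified by $3^r$ input bits, but which needs $4^r$ queries to evaluate. We spread each input bit over $w$ players, so that evaluating $F_r$ costs $\Omega(w4^r)$ bits of communication. The main step is to build a market that evaluates $F_r$ and whose size is proportional to the \emph{certificate} rather than to the input. It has about $w3^r$ applicants and $3^r$ institutions. Each applicant holds many input bits, but a given stable matching uses at most one of them. Applicants must therefore send about $(4/3)^r$ bits each.

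\paragraph{Discussion.}
The measures of \cite{GT24} either rank $\TTC$ as more complex than $\DA$ or find the two comparable. Table~\ref{tab:results} shows that computation gives the opposite ranking within the same model. We do not determine the exact complexity of $\DA$: a gap remains between $n^{1.13}$ and $n^2$. Our bound also concerns deterministic protocols only.

\paragraph{Paper Organization.}
Section~\ref{sec:prelims} gives the model and the formal statement. Section~\ref{sec:function} defines $F_r$, and Section~\ref{sec:lifting} turns its query complexity into multiparty communication. Section~\ref{sec:market} constructs the market and proves the theorem.

\subsection{Related work}

When both sides have private rankings, even verifying stability takes $\Omega(n^2)$ bits \cite{Seg07,GNOR19}. By \cite{GT24}, this fails for public priorities. Bampis et al.\ \cite{BDE24} do assume that one side's rankings are known, and study the competitive ratio of algorithms restricted to particular kinds of queries. They observe that quadratically many pairwise comparisons may be needed. This holds already for serial dictatorship, which has an $O(n\log n)$-bit protocol, so it does not bound communication. For maximum bipartite matching, in contrast to our result, near-linear certificates are matched by a near-linear protocol \cite{BBE22}.

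Several of our ingredients have earlier sources. Amplifying a gap between decision trees and unambiguous certificates by recursion is due to Savick\'y \cite{Sav02}. Much larger gaps are known for specially designed functions \cite{GPW18,AKK16}, but we do not know how to embed those in small markets. The selector underlying $F_r$ is, up to relabeling, the three-party process without causal order of Ara\'ujo, Feix, Baumeler and Wolf; see \cite{BW16}.

Section~\ref{sec:lifting} adapts the two-party simulation of Raz and McKenzie \cite{RM99,GPW18}, in the gap-Hamming form of Chattopadhyay et al.\ \cite{CKLM19}. Thickness and the use of random Hamming balls come from these papers. We add the accounting that gains a factor equal to the number of players. Viewing a stable matching instance as a network that computes goes back to \cite{Sub94}, and rotating applicants through institutions to expose fresh private bits appears in the outcome-effect lower bounds of \cite{GT24}.

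\section{Preliminaries}
\label{sec:prelims}

Each institution $h\in\Insts$ has a public capacity $q_h\ge1$ and a public strict priority order over $\Appls$. Each applicant $d\in\Appls$ has a private, possibly partial, strict preference list over $\Insts$. A matching assigns each applicant to at most one institution on her list and respects capacities. It is \emph{stable} if no applicant prefers to her assignment a listed institution that has a free seat or holds someone of lower priority. A mechanism is stable if it always outputs a stable matching. Both variants of $\DA$ are stable.

\begin{definition}
In a \emph{deterministic protocol}, the bits written so far determine whether the protocol stops and, if not, who writes the next bit. That bit is a function of the transcript and the writer's private input. A protocol \emph{computes} a mechanism if each applicant's match is a function of the final transcript and her own list. Its \emph{cost} is the maximum length of a transcript.
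\end{definition}

The protocol may depend arbitrarily on the priorities and capacities. Throughout, let
\[\gamma=\log_3(4/3)=0.2618\ldots\]

\begin{theorem}\label{thm:main}
The following hold for all sufficiently large $\sigma$ and $n$.
\begin{enumerate}[label=(\alph*)]
\item For any $\Appls$ and $\Insts$ with $\min\{|\Insts|,\sqrt{|\Appls|}\}=\sigma$, there are capacities and priorities under which every deterministic protocol that computes a stable mechanism has cost
\[\Omega\bigl(|\Appls|\cdot\sigma^{\gamma}/(\log\sigma)^{1+\gamma}\bigr).\]
\item For $|\Appls|=|\Insts|=n$ and unit capacities, there are priorities under which every such protocol has cost $\Omega\bigl(n^{1+\gamma/2}/(\log n)^{1+\gamma}\bigr)$.
\end{enumerate}
Both bounds hold even if the protocol only has to decide whether one designated applicant, whose list is public, is matched.
\end{theorem}

We use two facts about stable matchings. The first is the easy direction of the cutoff characterization of stability \cite{AL16}.

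\begin{observation}\label{obs:cutoffs}
Let each institution declare an upper segment of its priority order \emph{eligible}. Assign each applicant to the first institution on her list at which she is eligible, if there is one. Suppose that no capacity is exceeded, and that everyone is eligible at any institution with a free seat. Then the assignment is stable.
\end{observation}
\begin{proof}
If $d$ prefers $h$ to her assignment, she is ineligible at $h$. So $h$ is filled with eligible applicants, all of whom outrank $d$.
\end{proof}

\begin{theorem}[Rural Hospitals Theorem, \cite{Rot86}]\label{thm:rural}
All stable matchings of a market match the same set of applicants.
\end{theorem}

To find out whether an applicant is matched, it therefore suffices to exhibit one set of market-clearing cutoffs. We will never have to trace a run of $\DA$.

\section{A Function That Is Easier to Certify than to Evaluate}
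\label{sec:function}

Write $\dt(F)$ for the minimum depth of a deterministic decision tree for a Boolean function $F$.

\subsection{Warmup: six bits}

Define the \emph{selector} $\rho:\bits^3\to\bits^3$ by
\begin{align*}
\rho_1(b)=1&\iff(b_2,b_3)=(0,0),\\
\rho_2(b)=0&\iff(b_1,b_3)=(0,1),\\
\rho_3(b)=1&\iff(b_1,b_2)=(1,1).
\end{align*}
A \emph{table} $y$ consists of six bits $y_{i,\varepsilon}$, for $i\in\{1,2,3\}$ and $\varepsilon\in\bits$. A \emph{solution} of $y$ is a string $b\in\bits^3$ with $b_i=y_{i,\rho_i(b)}$ for all $i$.

\begin{lemma}\label{lem:base}
Every table has exactly one solution $b$. The function $g(y)=b_1\oplus b_2\oplus b_3$ satisfies $\dt(g)\ge4$.
\end{lemma}
\begin{proof}
Call $y_{1,0},y_{2,1},y_{3,0}$ the \emph{main} entries and the others the \emph{spare} entries. The five patterns ${*}00$, $0{*}1$, $11{*}$, $101$, $010$ partition $\bits^3$. The bit $\rho_i(b)$ selects a spare entry exactly when the pattern of $b$ has a star in position $i$. So $b$ is a solution if and only if it has the same pattern as the string of main entries and its starred bit, if any, equals the corresponding spare entry. Exactly one $b$ does so.

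Put $u=(y_{1,0},1-y_{2,1},y_{3,0})$ and $v=(y_{1,1},1-y_{2,0},y_{3,1})$. Going through the five patterns gives, with indices modulo $3$,
\[
g=\begin{cases}v_i&\text{if }(u_{i+1},u_{i+2})=(1,0),\\0&\text{if }u=111,\\1&\text{if }u=000.\end{cases}
\]
This is invariant under cyclic shifts of the indices. We may thus assume that a given decision tree for $g$ first queries $u_1$ or $v_2$. On the input $u=110$, $v=100$ we have $g=1$, and flipping any one of $u_2,u_3,v_1$ gives $g=0$. The tree must query these three bits as well.
\end{proof}

\subsection{The recursion}

Fix $r\ge1$. A \emph{box} of depth $t\in\{0,\dots,r\}$ is a string $\beta\in\{1,2,3\}^t$. The empty string is the \emph{root}, and the boxes of depth $r$ are \emph{leaves}. A box $\beta$ that is not a leaf has children $\beta1,\beta2,\beta3$. A box of depth $t$ has \emph{rounds} $0,\dots,2^t-1$. A \emph{cell} is a pair consisting of a leaf and one of its rounds, so there are $6^r$ cells.

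Let $z$ assign a bit to every cell. For a leaf $\beta$, put $\val(\beta,e)=z_{(\beta,e)}$. For any other box, let $\val(\beta,e)$ be $g$ applied to the table
\begin{equation}\label{eq:table}
y_{i,\varepsilon}=\val(\beta i,\,2e+\varepsilon).
\end{equation}
Let $F_r(z)=\val(\text{root},0)$. This is the $r$-fold composition of $g$ on disjoint sets of variables. Decision tree depth of total Boolean functions is multiplicative under such composition \cite{Sav02,Mon14}, so Lemma~\ref{lem:base} gives:

\begin{corollary}\label{cor:depth}
$\dt(F_r)\ge4^r$.
\end{corollary}

The input $z$ singles out a \emph{current round} $e(\beta)$ in each box. The root has $e=0$. Given $e(\beta)$, let $b(\beta)$ be the solution of the table \eqref{eq:table} with $e=e(\beta)$, and put
\begin{equation}\label{eq:rounds}
e(\beta i)=2e(\beta)+\rho_i(b(\beta)).
\end{equation}
Abbreviate $\val(\beta)=\val(\beta,e(\beta))$. By the definition of a solution, $b=b(\beta)$ satisfies
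\begin{equation}\label{eq:values}
\val(\beta i)=b_i,\qquad \val(\beta)=b_1\oplus b_2\oplus b_3.
\end{equation}

\section{From Queries to Communication among Many Players}
\label{sec:lifting}

Let $w$ be a positive multiple of $32$. The \emph{imbalance} of $w$ blocks $\xi^1,\dots,\xi^w\in\bits^K$ is
\[
\imb=\sum_{\kappa=1}^K\Bigl|\sum_{p=1}^w\xi^p_\kappa-\frac w2\Bigr|.
\]
The blocks \emph{encode $0$} if $\imb\le Kw/8$, and \emph{encode $1$} if $\imb\ge3Kw/8$. This encoding suits a market because it depends only on $K$ head counts.

Now let each player $p\in[w]$ hold an input $x^p=(x^p_1,\dots,x^p_m)\in(\bits^K)^m$. We say that $x$ \emph{encodes} $z\in\bits^m$ if $x^1_j,\dots,x^w_j$ encode $z_j$ for every $j$.

\begin{proposition}\label{prop:lifting}
Let $F:\bits^m\to\bits$ and $K\ge256(72+\log_2m)$. Suppose that the transcript of a deterministic $w$-player protocol determines $F(z)$ whenever the input encodes $z$. Then the protocol has cost at least $w\cdot\dt(F)/2$.
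\end{proposition}

For $J\subseteq[m]$, $Y\subseteq(\bits^K)^J$ and $j\in J$, let $Y_{-j}$ be the projection of $Y$ that forgets coordinate $j$. The \emph{$j$-fiber} over a point of $Y_{-j}$ is the set of blocks that extend it to a point of $Y$. Let $\tau=2^{-66}/m$. Call $Y$ \emph{thick} if it is nonempty and all its fibers have size at least $\tau2^K$. Call coordinate $j$ \emph{thin} if $|Y|<2^{K-64}|Y_{-j}|$. The \emph{deficiency} of a nonempty $Y$ is $K|J|-\log_2|Y|\ge0$. Forgetting a coordinate never increases the deficiency, and forgetting a thin one decreases it by more than $64$.

The next lemma collects standard facts from \cite{RM99,GPW18,CKLM19}, with our constants.

\begin{lemma}\label{lem:thick}\leavevmode
\begin{enumerate}[label=(\roman*)]
\item If $Y$ is thick and $B\subseteq\bits^K$, then $\{y\in Y: y_j\in B\}_{-j}$ is thick or empty.
\item If $Y\neq\emptyset$ has no thin coordinate, then every $Y'\subseteq Y$ with $|Y'|\ge|Y|/2$ has a thick subset of size at least $|Y|/4$.
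\item If $S\subseteq\bits^K$ and $|S|\ge\tau2^K$, then a uniformly random block is within Hamming distance $K/16$ of $S$ with probability at least $63/64$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Changing a coordinate other than $j$ preserves the condition $y_j\in B$. So each fiber of the new set contains a fiber of $Y$.

(ii) As long as the current set has a fiber smaller than $\tau2^K$, delete its points. Each pair of a coordinate $j$ and a point of $Y_{-j}$ is used at most once. The number of deleted points is therefore at most $\sum_j\tau2^K|Y_{-j}|\le m\tau2^{64}|Y|=|Y|/4$.

(iii) Let $\Delta$ be the distance to $S$, and let $\nu$ be its mean. The bounded differences inequality \cite{McD89} bounds each of $\Pr[\Delta\le\nu-\theta]$ and $\Pr[\Delta\ge\nu+\theta]$ by $\exp(-2\theta^2/K)$, for $\theta\ge0$. Taking $\theta=\nu$ in the first and $\theta=\max\{K/16-\nu,0\}$ in the second gives
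\[\Pr[\Delta=0]\cdot\Pr[\Delta\ge K/16]\le\exp(-K/256)\le\tau/64.\qedhere\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lifting}]
We build a decision tree for $F$. It maintains a partial transcript and, for each player $p$, a set $X_p$ of inputs and a set $J_p$ of unqueried coordinates. We say that $p$ has \emph{lost} the unqueried coordinates outside $J_p$. Let $Y_p$ be the projection of $X_p$ onto $J_p$. The invariants are:
\begin{itemize}
\item every $Y_p$ is thick;
\item every unqueried coordinate has been lost by at most $w/32$ players;
\item every input in $\prod_pX_p$ is consistent with the transcript, and encodes $z_j$ at every queried $j$.
\end{itemize}
Initially $X_p$ contains all inputs and $J_p=[m]$.

\medskip\noindent\textbf{Setting a coordinate.} We claim that any unqueried $j$ can be \emph{set} to either value, making it a queried coordinate, while preserving the invariants and raising each deficiency by at most $1$.

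Draw a uniformly random block $a$. To set the value $1$, give every player the \emph{target} $a$. To set the value $0$, give half of the players the target $a$ and the other half its complement. The targets have imbalance $Kw/2$ in the first case and $0$ in the second, and each target is uniformly distributed.

Call a player with $j\in J_p$ \emph{good} if at least half of the $j$-fibers of $Y_p$ contain a block within distance $K/16$ of her target, and \emph{bad} otherwise. By Lemma~\ref{lem:thick}(iii) and Markov's inequality, each player is bad with probability at most $1/32$. Fix an $a$ with at most $w/32$ bad players. For each good $p$, restrict $X_p$ to the inputs whose $j$-th block is within distance $K/16$ of her target. Then remove $j$ from every $J_p$.

The new sets $Y_p$ are thick by Lemma~\ref{lem:thick}(i). A good player keeps at least half of $(Y_p)_{-j}$, so no deficiency rises by more than $1$. At most $w/16$ players are bad or had lost $j$. Hence, in every remaining input, the $j$-th blocks differ from the targets in at most $Kw/16+wK/16=Kw/8$ bits. Flipping a bit changes the imbalance by at most $1$, so these blocks encode the desired value. This proves the claim.

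\medskip\noindent\textbf{The decision tree.} Repeatedly apply the first applicable rule.
\begin{enumerate}[label=(\arabic*)]
\item If an unqueried $j$ has been lost by exactly $w/32$ players, query $z_j$ and set $j$ to $z_j$.
\item If some $Y_p$ has a thin coordinate, remove that one coordinate from that $J_p$.
\item If the protocol has not stopped, let $p$ be the next writer. Choose a bit such that the inputs in $X_p$ that write it project onto at least half of $Y_p$. Take a thick subset of this projection of size at least $|Y_p|/4$, by Lemma~\ref{lem:thick}(ii). Keep only the inputs that write the bit and project into this subset, and append the bit to the transcript.
\item Output the answer determined by the transcript.
\end{enumerate}
The rules preserve the invariants. For rule (2), this uses Lemma~\ref{lem:thick}(i) with $B=\bits^K$ and the precedence of rule (1). Each of the first three rules can apply only finitely often.

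Suppose rule (4) is reached, and let $z'$ be any string that agrees with the queries made. Setting the remaining coordinates one at a time according to $z'$ yields an input that encodes $z'$ and produces the same transcript. So the output equals $F(z')$, and the tree is correct.

\medskip\noindent\textbf{Counting queries.} The total deficiency starts at $0$ and is never negative. Each protocol bit raises it by at most $2$, and each query by at most $w$. A query to $j$ is preceded by $w/32$ applications of rule (2) to $j$, which together lower it by at least $2w$. A run with $q$ queries and $\ell$ protocol bits thus has $0\le2\ell+qw-2qw$, that is, $\ell\ge qw/2$. Some run has $q\ge\dt(F)$.
\end{proof}

\section{The Market}
\label{sec:market}

We apply Proposition~\ref{prop:lifting} to $F_r$, so the coordinates are now the cells. The following proposition is the core of the paper.

\begin{proposition}\label{prop:market}
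Let $r\ge1$ and $K\ge8$, and let $w$ be a multiple of $32$ with $Kw\ge4\cdot3^r$. There is a market with at most $46Kw3^r$ applicants and at most $3K3^r$ institutions, with fixed priorities and capacities, and a preference profile for each input $x$, such that:
\begin{enumerate}[label=(\roman*)]
\item each applicant's list depends on the input of at most one player;
\item there is an applicant $d_*$ with a fixed list such that, if $x$ encodes $z$, then every stable matching leaves $d_*$ unmatched exactly when $F_r(z)=1$;
\item the total capacity equals the number of applicants.
\end{enumerate}
\end{proposition}

\paragraph{Building up to the construction.}
Giving each cell its own applicants would make the market larger than the lower bound we are after. We therefore build institutions for each box only once, and let their cutoffs indicate the current round. A box of depth $t$ reports its value by shifting $3^t$ applicants from one institution of its parent to another. The parent then clears at cutoffs that agree with \eqref{eq:rounds}. This is done in Section~\ref{sec:boxes}. An applicant who has been rejected by a box cannot return to it, so every round needs fresh applicants. In Section~\ref{sec:conveyors} we supply them by passing the applicants rejected from one box on to the next.

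\subsection{Boxes}
\label{sec:boxes}

Each box owns some institutions. It also has two \emph{ports}, $U$ and $V$, which are institutions that it does not own. A non-leaf box owns $h_0,h_1,h_2,h_3$, and its $i$-th child has ports $U=h_{i-1}$ and $V=h_i$. The ports of the root are two extra institutions.

Each box has a collection of \emph{roles}, which are lists of one or two institutions. A role of length two consists of a \emph{home}, owned by the box, followed by a \emph{fallback}. We describe the roles with home $h$ by the \emph{word} of $h$, whose letters name their fallbacks. A \emph{slot} is a triple consisting of a box, one of its rounds and one of its roles. For now, think of each slot as a separate applicant.

Define $(L_t,R_t)=(2\cdot3^t,\,3^t)$ for $t<r$, and $(L_r,R_r)=(Kw,0)$.

\paragraph{Non-leaf boxes.}
At depth $t<r$, the words and capacities are as follows. Each letter stands for $3^t$ roles, so there are $N_t=24\cdot3^t$ roles. The bars are not letters; they are used below to define priorities.
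\[
\begin{array}{cll}
\toprule
&\text{word}&\text{capacity}\\
\midrule
h_0& U\ V\br1 U\ h_1 & 3\cdot3^t+L_{t+1}\\[2pt]
h_1& h_0\ h_2\br2 h_0\ h_2\ h_2\ h_0\br1 h_0\ h_2\quad & 6\cdot3^t+L_{t+1}+R_{t+1}\\[2pt]
h_2& h_1\ h_3\br2 h_3\ h_1\ h_1\ h_3\br3 h_1\ h_3 & 6\cdot3^t+L_{t+1}+R_{t+1}\\[2pt]
h_3& V\ U\br3 V\ h_2 & 6\cdot3^t+R_{t+1}\\
\bottomrule
\end{array}
\]

\paragraph{Leaves.}
A leaf owns $s^0$, $s^1$, and $c^0_\kappa,c^1_\kappa$ for $\kappa\in[K]$. Here each letter stands for one role.
\[
\begin{array}{cll}
\toprule
&\text{word}&\text{capacity}\\
\midrule
c^0_\kappa,\ c^1_\kappa& w/2\text{ letters }s^0,\text{ then }w/2\text{ letters }s^1& w\\
s^0& Kw\text{ letters }U& Kw\\
s^1& Kw/8\text{ letters }U,\text{ then }3^r\text{ letters }V,\text{ then }7Kw/8-3^r\text{ letters }U& Kw\\
\bottomrule
\end{array}
\]
There is also a \emph{private} role for each $(p,\kappa)\in[w]\times[K]$. In round $e$ of leaf $\beta$, it lists only $c^\varepsilon_\kappa$, where $\varepsilon$ is bit $\kappa$ of the block $x^p_{(\beta,e)}$. A leaf has $N_r=5Kw$ roles in all.

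\paragraph{Priorities.}
An institution $h$ owned by $\beta$ ranks the slots that can list it, and a private slot is ranked at both $c^0_\kappa$ and $c^1_\kappa$. These slots are grouped into \emph{epochs}. Epoch $e$ contains those from round $e$ of $\beta$, and those from rounds $2e$ and $2e+1$ of the children of $\beta$. Later epochs outrank earlier ones. Within epoch $e$, the order from lowest to highest priority is:
\begin{enumerate}[label=(\arabic*)]
\item the word of $h$, read from left to right, where a letter stands for its round-$e$ slots, and the bar $|_i$ stands for all round-$2e$ slots of the child $\beta i$ that list $h$;
\item all other slots of the epoch.
\end{enumerate}
Remaining ties are broken in any fixed way. These priorities do not depend on $x$.

Suppose that $x$ encodes $z$. Call a slot of $\beta$ \emph{current} if its round is $e(\beta)$, and \emph{expired} if its round is smaller.

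\begin{lemma}\label{lem:boxes}
Let all slots be eligible at the ports of the root. One can choose an upper segment of eligible slots at every institution owned by a box so that:
\begin{enumerate}[label=(\roman*)]
\item each expired slot is ineligible everywhere on its list, and each current slot is eligible somewhere on its list;
\item if each current slot goes to the first institution on its list at which it is eligible, then every institution owned by a box is exactly filled;
\item in this assignment, each box $\beta$ of depth $t$ sends $L_t-3^t\val(\beta)$ slots to its port $U$, and $R_t+3^t\val(\beta)$ slots to its port $V$.
\end{enumerate}
\end{lemma}
\begin{proof}
At each institution of $\beta$, the ineligible slots will be those of the epochs before $e(\beta)$, together with a prefix of the word in epoch $e(\beta)$. The prefix will contain a bar $|_i$ of that word if and only if $\rho_i(b(\beta))=1$.

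Any such choice gives (i). At the institutions of its own box, an expired slot lies in an earlier epoch. A current slot lies in class (2) of epoch $e(\beta)$ at every institution of its own box that it lists, other than its home. Now consider a slot of a child $\beta i$ at a port. Rounds below $2e(\beta)$ lie in earlier epochs. Round $2e(\beta)$ sits at the bar $|_i$, so by \eqref{eq:rounds} it is ineligible if expired and eligible if current. Round $2e(\beta)+1$ is never expired, and it lies in class (2), so it is eligible.

Thus the current slots in a prefix go to their fallbacks, and the other current slots go to their first entries. It remains to choose prefixes that give (ii) and (iii). We work from the leaves up.

\medskip\noindent\textbf{Leaves.} Let $n^\varepsilon_\kappa$ be the number of players whose block in the cell $(\beta,e(\beta))$ has bit $\kappa$ equal to $\varepsilon$. Then $c^\varepsilon_\kappa$ receives $n^\varepsilon_\kappa$ private slots. Give it a prefix of that length, so that it is exactly filled. Since $n^0_\kappa+n^1_\kappa=w$, the number of slots that fall back to $s^1$ is
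\[\sum_{\kappa,\varepsilon}\max\{n^\varepsilon_\kappa-w/2,\,0\}=\imb,\]
the imbalance of this cell. The other $Kw-\imb$ rejected slots fall back to $s^0$. Give $s^1$ and $s^0$ prefixes of lengths $\imb$ and $Kw-\imb$. Both are then exactly filled, and $Kw$ slots go to the ports. If $\val(\beta)=0$, then $\imb\le Kw/8$ and none goes to $V$. If $\val(\beta)=1$, then $\imb\ge3Kw/8\ge Kw/8+3^r$ and exactly $3^r$ go to $V$.

\medskip\noindent\textbf{Non-leaf boxes.} Let $b=b(\beta)$. The following table gives the number of letters in each prefix. It then counts where the $24$ letters of the box end up, with each letter in a prefix going to the institution it names and every other letter staying at home.
\[
\begin{array}{cc|cccc|cccc|cc}
&&\multicolumn{4}{c|}{\text{letters in prefix}}&\multicolumn{6}{c}{\text{letters ending at}}\\
b&\rho(b)&h_0&h_1&h_2&h_3&h_0&h_1&h_2&h_3&U&V\\
\hline
000&110&4&6&5&0&3&6&6&6&2&1\\
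100&110&2&8&6&1&6&3&6&6&1&2\\
001&000&2&2&0&1&3&6&9&3&1&2\\
011&000&1&0&2&2&3&9&6&3&2&1\\
110&011&1&6&8&2&6&6&3&6&2&1\\
111&011&0&5&6&4&6&6&6&3&1&2\\
101&010&1&6&2&2&6&3&9&3&2&1\\
010&010&2&2&6&1&3&9&3&6&1&2
\end{array}
\]
The bar $|_1$ follows letter $2$ at $h_0$ and letter $6$ at $h_1$. The bar $|_2$ follows letter $2$ at $h_1$ and at $h_2$. The bar $|_3$ follows letter $6$ at $h_2$ and letter $2$ at $h_3$. In every row, the prefix lengths are at least these positions when $\rho_i(b)=1$, and at most these positions when $\rho_i(b)=0$. So the prefixes can be taken to contain exactly the required bars.

In every row, the numbers of letters ending at $h_0,\dots,h_3$ are
\[3+3b_1,\qquad 6-3b_1+3b_2,\qquad 6-3b_2+3b_3,\qquad 6-3b_3,\]
and each letter is $3^t$ slots. By \eqref{eq:values} and (iii) for the children, child $i$ adds $L_{t+1}-3^{t+1}b_i$ slots at $h_{i-1}$ and $R_{t+1}+3^{t+1}b_i$ slots at $h_i$. All terms involving $b$ cancel, and the totals equal the capacities. This gives (ii). Finally, $1+(b_1\oplus b_2\oplus b_3)=1+\val(\beta)$ letters end at $V$ and $2-\val(\beta)$ end at $U$, which gives (iii).
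\end{proof}

\subsection{Conveyors}
\label{sec:conveyors}

We now assign the slots to actual applicants. The root has one round, and each of its $24$ slots is its own applicant. Fix a depth $t\ge1$. For each role there are $6^t$ slots at this depth, and we will cover them with $O(3^t)$ applicants.

List the boxes of depth $t$ in lexicographic order as $\beta_1,\dots,\beta_M$, where $M=3^t$. For $0<k<M$, let $\lambda_k=2^{t-\ell}$, where $\ell$ is the length of the longest common prefix of $\beta_k$ and $\beta_{k+1}$. Let $\lambda_0=\lambda_M=2^t$. For each $k\in[M]$, add two institutions, called \emph{gates}:
\[\gin_k\text{ with capacity }N_t(\lambda_{k-1}-1),\qquad \gout_k\text{ with capacity }N_t\lambda_k.\]

All boxes of depth $t$ have the same $N_t$ roles, up to renaming institutions. For each role, create the following applicants.
\begin{itemize}
\item There is one \emph{forward} applicant for each integer vector $(a_1,\dots,a_M)$ with $a_{k+1}=a_k+\lambda_k$ for all $k<M$, $a_1<2^t$ and $a_M\ge0$. Her list is the concatenation, for $k=1,\dots,M$, of
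\[\gin_k,\qquad\text{the list of this role in round $a_k$ of $\beta_k$},\qquad\gout_k.\]
If $0\le a_k<2^t$, she \emph{holds} the corresponding slot and inherits its priorities. Otherwise the middle part is omitted.
\item There is one \emph{backward} applicant for each integer vector with $a_k=a_{k+1}+\lambda_k$ for all $k<M$, $a_M<2^t$ and $a_1\ge0$. Her list is $\gout_M,\gin_M,\dots,\gout_1,\gin_1$.
\end{itemize}
For each role, direction and $k$, every value $a_k\in\{0,\dots,2^t-1\}$ occurs exactly once. In particular, each slot has exactly one holder.

No list repeats an institution. Indeed, a role names at most one port, distinct boxes of the same depth have distinct ports $U$, and they likewise have distinct ports $V$. The inherited priorities are therefore well defined. Every institution ranks the applicants who never list it at the bottom.

There are $2\cdot3^\ell$ consecutive pairs of boxes whose longest common prefix has length $\ell$. So the number of applicants per role and direction is
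\begin{equation}\label{eq:count}
2^t+\sum_{k=1}^{M-1}\lambda_k=2^t+\sum_{\ell=0}^{t-1}2\cdot3^\ell\,2^{t-\ell}=2^t+4(3^t-2^t)\le4\cdot3^t.
\end{equation}

\paragraph{Priorities at the gates.}
Write $e_k=e(\beta_k)$. By \eqref{eq:rounds}, for $0<k<M$ both $\lfloor e_k/\lambda_k\rfloor$ and $\lfloor e_{k+1}/\lambda_k\rfloor$ equal the current round of the lowest common ancestor of $\beta_k$ and $\beta_{k+1}$. Let $T_k$ be $\lambda_k$ times this number, and let $T_0=T_M=0$. Then $T_{k-1}$ and $T_k$ are obtained by rounding $e_k$ down to a multiple of $\lambda_{k-1}$ and of $\lambda_k$, respectively. We want the following applicants to be eligible:
\[
\begin{array}{lcc}
\toprule
&\text{at }\gin_k&\text{at }\gout_k\\
\midrule
\text{forward}& a_k>e_k& a_k\ge T_k\\
\text{backward}& a_k\ge T_{k-1}& a_k\ge e_k\\
\bottomrule
\end{array}
\]
At each gate, this set is a function of $e_k$ alone and shrinks as $e_k$ grows. Its possible values form a chain. We can therefore fix, independently of the input, a priority order in which all of them are upper segments.

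\begin{lemma}\label{lem:conveyor}
Suppose that $x$ encodes $z$. Use the eligible sets above and those of Lemma~\ref{lem:boxes}, and send each applicant to the first institution on her list at which she is eligible. Then the holder of each current slot goes where that slot goes in Lemma~\ref{lem:boxes}. All other forward and backward applicants go to gates, and every gate is exactly filled.
\end{lemma}
\begin{proof}
Fix a role. Say that an applicant \emph{reaches} an institution if she is ineligible at all earlier ones on her list. A forward applicant who reaches $\gin_k$ stays there if $a_k>e_k$. If $a_k=e_k$, she holds a current slot and goes where it goes. If $a_k<e_k$, she holds an expired slot of $\beta_k$ or none at all. She then stays at $\gout_k$ if $a_k\ge T_k$, and moves on otherwise.

We claim that she reaches $\gin_k$ if and only if $a_k<T_{k-1}+\lambda_{k-1}$. For $k=1$, both conditions always hold. She reaches $\gin_{k+1}$ if and only if she reaches $\gin_k$ and $a_k<T_k$. By induction the second condition implies the first, since $T_k\le e_k<T_{k-1}+\lambda_{k-1}$. The second condition is also equivalent to $a_{k+1}<T_k+\lambda_k$, which proves the claim. In particular, the holder of the current slot of $\beta_k$ reaches $\gin_k$. Nobody passes $\gout_M$, because $a_M\ge0=T_M$.

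In the same way, a backward applicant reaches $\gout_k$ if and only if $a_k<T_k+\lambda_k$. She stays there if $a_k\ge e_k$, stays at $\gin_k$ if $T_{k-1}\le a_k<e_k$, and moves on otherwise. Nobody passes $\gin_1$, because $a_1\ge0=T_0$.

The values of $a_k$ that stop at $\gin_k$ or $\gout_k$ all lie in $\{0,\dots,2^t-1\}$, so each occurs once per direction. Counting forward and then backward applicants, this role contributes
\begin{align*}
(T_{k-1}+\lambda_{k-1}-1-e_k)+(e_k-T_{k-1})&=\lambda_{k-1}-1&&\text{to }\gin_k,\\
(e_k-T_k)+(T_k+\lambda_k-e_k)&=\lambda_k&&\text{to }\gout_k.
\end{align*}
Summing over the $N_t$ roles gives the capacities.
\end{proof}

\subsection{Putting the pieces together}

\begin{proof}[Proof of Proposition~\ref{prop:market}]
Give each port of the root capacity $2$. Add an applicant $d_*$ who lists only the root's port $V$ and has the lowest priority among those who list it. The other priorities at these two ports are arbitrary.

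The only lists that depend on $x$ are those of the forward applicants of a private role $(p,\kappa)$, and they depend only on $x^p$. This gives (i).

Suppose that $x$ encodes $z$. By Lemmas~\ref{lem:boxes} and~\ref{lem:conveyor}, our eligible sets assign every applicant other than $d_*$, and exactly fill all gates and all institutions owned by boxes. The root sends $2-F_r(z)$ applicants to its port $U$, where we make everyone eligible, and $1+F_r(z)$ to its port $V$. Make $d_*$ eligible at $V$ if and only if $F_r(z)=0$. Then $V$ is exactly filled as well. By Observation~\ref{obs:cutoffs} this matching is stable, and Theorem~\ref{thm:rural} gives (ii). The number of free seats and the number of unmatched applicants both equal $F_r(z)$, which gives (iii).

By \eqref{eq:count} and $4\cdot3^r\le Kw$, the number of applicants is at most
\[1+\sum_{t=0}^r8\cdot3^tN_t=1+24(9^r-1)+40Kw3^r\le46Kw3^r.\]
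Including gates, each non-leaf box accounts for at most $6$ institutions and each leaf for $2K+4$. With the two ports of the root, the total is at most $(2K+7)3^r\le3K3^r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(a) Let $K=256(72+3r)$, where $r$ is the largest integer for which $3K3^r\le\sigma$. Then $K=\Theta(\log\sigma)$ and $3^r=\Theta(\sigma/\log\sigma)$. Moreover, $K$ meets the condition of Proposition~\ref{prop:lifting} for $m=6^r$. Let $w$ be the largest multiple of $32$ with $46Kw3^r\le|\Appls|$. Since $|\Appls|\ge\sigma^2\ge9K^29^r$, we have $|\Appls|/(46K3^r)\ge64\cdot3^r$. Hence
\[w\ge\frac{|\Appls|}{92K3^r}\ge3^r.\]
So Proposition~\ref{prop:market} applies, and its market has at most $|\Appls|$ applicants and at most $|\Insts|$ institutions. Pad it with applicants whose lists are empty and institutions that nobody lists.

Take any deterministic protocol that decides whether $d_*$ is matched. A protocol that computes a stable mechanism does so, because the list of $d_*$ is fixed. By Proposition~\ref{prop:market}(i), the $w$ players can simulate it at the same cost: each speaks for the applicants whose lists depend on her input, and player $1$ also speaks for those with fixed lists. By Proposition~\ref{prop:market}(ii), the transcript determines $F_r(z)$ whenever $x$ encodes $z$. Proposition~\ref{prop:lifting} and Corollary~\ref{cor:depth} show that the cost is at least
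\[
\frac{w4^r}{2}\ge\frac{|\Appls|\cdot(3^r)^\gamma}{184K}=\Omega\left(\frac{|\Appls|\cdot\sigma^\gamma}{(\log\sigma)^{1+\gamma}}\right).
\]

(b) Take the market of part (a) for $|\Appls|=|\Insts|=n$, so that $\sigma=\sqrt n$, before padding. Replace each institution $h$ by $q_h$ unit-capacity copies with the priorities of $h$, which applicants list consecutively in a fixed order. By Proposition~\ref{prop:market}(iii), each side has at most $n$ agents, and we pad each to exactly $n$. A stable matching of the original market remains stable if the applicants at $h$ take its copies in order of priority. By Theorem~\ref{thm:rural}, whether $d_*$ is matched still determines $F_r(z)$, and the same bound follows.
\end{proof}

The theorem rules out the fast cutoff search with which we began.

\begin{corollary}
Consider a deterministic procedure that always finds a stable matching and works in stages. In each stage, it shows each applicant a set of institutions, chosen on the basis of the priorities and all earlier answers, and she names her favorite acceptable one, if any. When $|\Appls|\ge|\Insts|^2$, the procedure needs $\Omega(|\Insts|^{0.26})$ stages in the worst case.
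\end{corollary}
\begin{proof}
A stage costs $O(|\Appls|\log|\Insts|)$ bits. Apply Theorem~\ref{thm:main}(a) with $\sigma=|\Insts|$.
\end{proof}

Two questions remain. First, is there a deterministic protocol for $\DA$ with $O(n^{2-\varepsilon})$ bits for some $\varepsilon>0$? Second, can a randomized protocol achieve $\widetilde O(n)$ bits? Our proof does not address the second question, since the imbalance of a cell can be estimated by sampling a few players.

\end{document}
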